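# Beyond flagness: a sharp extension of the Adiprasito–Benedetti theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito and Benedetti proved that flag normal complexes have non-revisiting paths, and hence diameter at most $n-d$. We extend this to all normal complexes. The diameter is at most $2^r(n-d)$, where $r$ is a local invariant that vanishes exactly on flag complexes, and the factor $2^r$ is optimal for every $r$. We also prove a linear bound, independent of the dimension, when each vertex shares large missing faces with boundedly many other vertices. We prove unconditionally, and sharpen, a conditional bound of Benedetti and Menara. Finally, we construct normal complexes of diameter $\Omega(n^{1.19})$ whose missing faces are edges and triangles. This answers a question of Labbé, Manneville and Santos in the negative.

## 1. Introduction

Throughout, $\Delta$ is a finite pure simplicial complex with $n$ vertices whose facets have $d$ vertices. Two facets are *adjacent* if they share $d-1$ vertices. Paths, distances between facets and $\operatorname{diam}\Delta$ refer to this dual graph. A step from $F$ to $F'$ *drops* the vertex of $F\setminus F'$.

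The complex is *normal* if, for every face $\sigma$ including $\emptyset$, the facets containing $\sigma$ induce a connected subgraph. Links and joins of normal complexes are normal.

A *missing face* is a minimal set of vertices that is not a face. The complex is *flag* if all missing faces have two vertices. Logarithms are to base 2 unless indicated.

### Previous results

Every normal complex with $d\ge2$ satisfies the Larman bound $2^{d-2}n$ and the Kalai–Kleitman bound $n^{1+\log d}$ [La, KK, EHRR, LMS]. Adiprasito and Benedetti [AB] proved that any two facets of a flag normal complex are joined by a non-revisiting path, so that $\operatorname{diam}\Delta\le n-d$. Novik obtained the bound $2^{k-2}n$ for normal $k$-banner complexes (see [LMS]).

The strongest extension in this line that I know is due to Benedetti and Menara [BM]. Their *flag deficiency* $\operatorname{fd}(\Delta)$ is the least $p$ such that all faces with at least $p$ vertices have flag links. Among other bounds, they prove for normal $\Delta$ with $d\geq 2$ that
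$$\operatorname{diam}\Delta\le 2^{\min\{\operatorname{fd}(\Delta),\,d-2\}}(n-d).\tag{1}$$
They also conjecture an extension of [AB] to layerings of flag families. They show that it would imply, for normal $\Delta$ with $\operatorname{fd}(\Delta)\le p$,
$$\operatorname{diam}\Delta<(n-d+1)\binom{\lfloor\log(n-d+1)\rfloor+p}{p}.\tag{2}$$

Labbé, Manneville and Santos [LMS, Introduction] asked whether $\operatorname{diam}\Delta\le 2^{k-2}n$ whenever all missing faces have dimension at most $k$, where $k\ge2$.

According to [CW], OpenAI has recently reported polytopes of superpolynomial diameter. I know of no bound on the size of the missing faces in those examples, and nothing below uses them.

### New results

Call an edge of $\Delta$ *singular* if it is contained in a missing face, and *regular* otherwise. Thus $\Delta$ is flag if and only if it has no singular edge. Let $s(\Delta)$ be the largest number of singular edges at a vertex.

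The *depth* $r_\Delta(v)$ of a vertex $v$ is $0$ if $v$ lies on no singular edge. Otherwise
$$r_\Delta(v)=1+\max\{r_{\operatorname{lk}y}(v): vy\text{ is a singular edge}\}.$$
Equivalently, it is the largest length of a sequence $y_1,y_2,\dots$ such that each $vy_i$ is a singular edge of $\operatorname{lk}\{y_1,\dots,y_{i-1}\}$. Put $r(\Delta)=\max_v r_\Delta(v)$.

**Theorem A.** *Let $F,G$ be facets of a normal complex $\Delta$. There is a path from $F$ to $G$ that never drops a vertex of $G$ and drops each other vertex $v$ at most $2^{r_\Delta(v)}$ times. Hence*
$$\operatorname{dist}(F,G)\le\sum_{v\notin G}2^{r_\Delta(v)}\le 2^{r(\Delta)}(n-d).$$

The case $r(\Delta)=0$ is the theorem of [AB], including the non-revisiting property. By definition $r(\Delta)\le\operatorname{fd}(\Delta)$, so the flag deficiency in (1) can be replaced by the depth. The gap between them is unbounded: the join of a triangle boundary with any flag complex has $r=1$ and $\operatorname{fd}=d-1$.

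**Theorem B.** *There are normal complexes, all of whose missing faces have at most three vertices, with the following properties.*

*(a) For every $r\ge0$ and $\varepsilon>0$, there is one with $r(\Delta)\le r$ and $\operatorname{diam}\Delta>(2^r-\varepsilon)n$.*

*(b) For infinitely many $n$, there is one with $\operatorname{diam}\Delta\ge\frac15n^{\alpha}$, where $\alpha=\log_8 12>1.19$.*

Part (a) shows that the factor in Theorem A is optimal for every $r$. Part (b) answers the question of [LMS] negatively for every $k\ge2$, even if $2^{k-2}$ is replaced by an arbitrary function of $k$.

A *layering* of a pure complex is a map $\varphi$ from its facets to $\mathbb Z$ such that
$$I(\sigma)=\{\varphi(F):F\supseteq\sigma\}$$
is an interval of integers for every face $\sigma$. The fibres of $\varphi$ are the *layers*. These are the connected layer families of [EHRR]. In a normal complex, the distance from a fixed facet is a layering.

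**Theorem C.** *(a) In any layering of a pure flag complex, normal or not, a run of consecutive nonempty layers that together use $m$ vertices consists of at most $m-d+1$ layers.*

*(b) If $\Delta$ is normal and $\operatorname{fd}(\Delta)\le p$, then*
$$\operatorname{diam}\Delta<(n-d+1)\sum_{i=0}^{\lfloor\log(n-d+1)\rfloor}\binom pi.$$

Vandermonde's identity gives $\sum_{i\le L}\binom pi\le\binom{L+p}{p}$. So (b) proves (2) unconditionally, in a sharper form.

**Theorem D.** *If $\Delta$ is normal and $s=s(\Delta)\ge1$, then*
$$\operatorname{diam}\Delta\le (s+2)^4\,s^{1+\log s}\,(n-d).$$

For example, suppose that missing faces have at most $k$ vertices and that each vertex lies in at most $q$ missing faces of size at least three. Then $s\le(k-1)q$, and the diameter is $O_{k,q}(n-d)$ in every dimension, with no restriction on missing edges. The bound is polynomial in $n$ as long as $s\le2^{O(\sqrt{\log n})}$. By Theorem B(b), the coefficient of $n-d$ cannot be reduced to $O(s^{0.19})$.

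## 2. Proof of Theorem A

The path we use is a version of the combinatorial segment of [AB]. The new ingredient is a vertex-by-vertex count of its revisits.

**Lemma 1.** *(a) Every missing face of $\operatorname{lk}\sigma$ is contained in a missing face of $\Delta$. In particular, an edge that is singular in a link is singular in $\Delta$.*

*(b) For every edge $uv$ we have $r_{\operatorname{lk}u}(v)\le r_\Delta(v)$. The inequality is strict if $uv$ is singular.*

*Proof.* (a) If $T$ is a missing face of $\operatorname{lk}\sigma$, then $\sigma\cup T$ contains a missing face $T'$ of $\Delta$. The set $T'\setminus\sigma\subseteq T$ is a non-face of $\operatorname{lk}\sigma$, so it equals $T$.

(b) The strict inequality holds by definition. For the weak one, use induction on $d$. If $r_{\operatorname{lk}u}(v)>0$, it equals $1+r_{\operatorname{lk}\{u,y\}}(v)$ for an edge $vy$ that is singular in $\operatorname{lk}u$, and hence in $\Delta$. By induction applied to $\operatorname{lk}y$, this is at most $1+r_{\operatorname{lk}y}(v)\le r_\Delta(v)$. ∎

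For distinct vertices $v,y$, define
$$\kappa_\Delta(v,y)=\begin{cases}2^{r_\Delta(v)}&\text{if }vy\text{ is not an edge},\\ 2^{r_\Delta(v)-1}&\text{if }vy\text{ is a singular edge},\\ 0&\text{if }vy\text{ is a regular edge}.\end{cases}$$
By Lemma 1(b), every edge $uv$ satisfies
$$\kappa_\Delta(v,u)+2^{r_{\operatorname{lk}u}(v)}\le2^{r_\Delta(v)}.\tag{3}$$
Moreover, if $uv$, $uy$ and $vy$ are all edges, then
$$\kappa_{\operatorname{lk}u}(v,y)\le\kappa_\Delta(v,y).\tag{4}$$
Indeed, if $uvy$ is a face, (4) follows from Lemma 1. Otherwise $uvy$ is a missing triangle, so $uv$ and $vy$ are singular. The left side is then $2^{r_{\operatorname{lk}u}(v)}\le2^{r_\Delta(v)-1}=\kappa_\Delta(v,y)$.

**Lemma 2.** *Let $\Delta$ be normal, $F$ a facet, and $S$ a nonempty set of vertices disjoint from $F$. There is a path from $F$ such that only its last facet meets $S$, in a single vertex $y$, and each vertex $v\ne y$ is dropped at most $\kappa_\Delta(v,y)$ times.*

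*Proof.* Use induction on $d$. For $d=1$, one step suffices. For $d\ge2$ the 1-skeleton is connected, and we use a second induction on the distance from $F$ to $S$ in the 1-skeleton. Let $S^+$ consist of $S$ and all its neighbours. The path has two parts.

*First part.* If $F$ meets $S^+$, take the trivial path and any $u\in F\cap S^+$. Otherwise apply the induction hypothesis to $S^+$, and let $u\in S^+$ be the vertex reached. In that case the other vertices of the last facet are neighbours of $u$ outside $S^+$, so $u\notin S$.

In both cases we reach a facet $F'\ni u$ disjoint from $S$. We drop no vertex of $S^+$, and we drop each $v\neq u$ at most $\kappa_\Delta(v,u)$ times.

*Second part.* Apply the induction hypothesis in $\operatorname{lk}u$ to the facet $F'\setminus u$ and the nonempty set of neighbours of $u$ in $S$. Add $u$ to each facet of the resulting path. Let $y\in S$ be the vertex reached.

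The vertex $u$ is never dropped. Let $v\notin\{u,y\}$. It can be dropped in the second part only if $uv$ is an edge.

- If $vy$ is an edge, then $v\in S^+$. So $v$ is not dropped in the first part, and (4) gives the bound.
- If neither $vy$ nor $uv$ is an edge, only the first part contributes. It contributes at most $2^{r_\Delta(v)}=\kappa_\Delta(v,y)$.
- If $uv$ is an edge and $vy$ is not, the total is at most $2^{r_\Delta(v)}=\kappa_\Delta(v,y)$ by (3). ∎

*Proof of Theorem A.* Use induction on $d$, the case $d=0$ being trivial. If $F$ meets $G$, choose $u\in F\cap G$. Otherwise follow the path of Lemma 2 with $S=G$, and let $u\in G$ be the vertex reached. Continue to $G$ using the induction hypothesis in $\operatorname{lk}u$.

No vertex of $G$ is dropped. A non-neighbour $v$ of $u$ is dropped only before $u$ is reached, hence at most $2^{r_\Delta(v)}$ times. For a neighbour of $u$, the same bound follows from (3). Each step drops exactly one vertex, which gives the bound on the length. ∎

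## 3. Proof of Theorem B

We need Petrosyan's interval edge-colourings of complete graphs [Pe], and we include the short proof.

**Lemma 3.** *Let $M\ge2$ be a power of two, and put $\lambda=2M-1-\log M$. The complete graph $K_M$ has an edge-colouring $c$ with smallest colour $1$ and largest colour $\lambda-1$ such that the edges at each vertex receive $M-1$ distinct consecutive colours.*

*Proof.* This is clear for $M=2$. Suppose that vertex $a$ of $K_M$ sees the colours $[t_a,t_a+M-2]$. Add a copy $a'$ of every vertex $a$, keep the old colours, and set
$$c(aa')=t_a+M-1,\qquad c(ab')=c(ab)+M,\qquad c(a'b')=c(ab)+2M-1\qquad(a\ne b).$$
Then $a$ sees $[t_a,t_a+2M-2]$ and $a'$ sees $[t_a+M-1,t_a+3M-3]$. The largest colour increases by $2M-1$, as required. ∎

**Proposition 4.** *Let $M,\lambda$ be as in Lemma 3. Let $\Gamma$ be a normal complex with $m$ vertices, facets of size $h\ge2$, diameter $\ell$, and missing faces of size at most three. Then there is a normal complex $\Delta$ with $Mm+2M(M-2)h$ vertices, facets of size $2h$, and missing faces of size at most three, such that*
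$$\operatorname{diam}\Delta\ge\lambda\ell,\qquad r(\Delta)\le r(\Gamma)+1.$$

*Proof.* **Construction.** Choose facets $F^-,F^+$ of $\Gamma$ at distance $\ell$. For each vertex $a$ of $K_M$, take a disjoint copy $\Gamma_a$ of $\Gamma$, with corresponding facets $F_a^\pm$. For $a\ne b$, call the join $\Gamma_a*\Gamma_b$ a *square*.

For each triple $(a,b,b')$ with $c(ab')=c(ab)+1$, form a list of $4h$ vertices: first those of $F_b^+$, then $2h$ *new* vertices used only for this triple, then those of $F_{b'}^-$. Let $C$ be the complex whose facets are the sets of $h$ consecutive vertices of the list. Call $\Gamma_a*C$ a *corridor*.

The complex $C$ is flag and normal. Its *end facets* are $F_b^+$ and $F_{b'}^-$. No face of $C$ meets both end facets, and no new vertex has neighbours in both.

Let $\Delta$ be the union of all squares and corridors, which we call *pieces*. There are $M(M-2)$ corridors, so the number of vertices is as stated. Each piece is normal and has facets of size $2h$. We use three immediate facts.

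1. A face containing a new vertex lies in exactly one piece.
2. A face without new vertices lies in a square, and so meets at most two copies of $\Gamma$.
3. A face of a corridor $\Gamma_a*C$ without new vertices lies in a facet $F_a\cup E$, where $F_a$ is a facet of $\Gamma_a$ and $E$ is an end facet of $C$. This facet also belongs to a square.

**Normality.** Fix a face $\sigma$. Since each piece is normal, it suffices to connect the pieces containing $\sigma$ through shared facets containing $\sigma$. By fact 1 we may assume that $\sigma$ has no new vertex. By fact 3 it then suffices to connect the squares containing $\sigma$.

If $\sigma$ meets two copies, there is only one such square. If $\emptyset\ne\sigma\in\Gamma_a$, the squares are $\Gamma_a*\Gamma_b$ for $b\ne a$. Order them by $c(ab)$. Two consecutive ones are joined by a corridor $\Gamma_a*C$, which shares a facet containing $\sigma$ with each. For $\sigma=\emptyset$, the same corridors connect all squares, because $K_M$ is connected.

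**Diameter.** For a facet $F_a$ of $\Gamma_a$, let $\tau(F_a)$ be its distance from $F_a^-$ in $\Gamma_a$. Define a height on the facets of $\Delta$ by
$$\theta(F_a\cup F_b)=(c(ab)-1)\ell+\tau(F_a)+\tau(F_b)$$
on the square $\Gamma_a*\Gamma_b$, and by
$$\theta(F_a\cup E)=c(ab)\,\ell+\tau(F_a)$$
on the corridor of the triple $(a,b,b')$. The formulas agree when $E=F_b^+$ or $E=F_{b'}^-$, so $\theta$ is well defined. Within one piece, adjacent facets differ in height by at most one.

We claim that this holds for any two adjacent facets of $\Delta$. Let $R$ be their intersection. If $R$ contains a new vertex, both facets lie in one piece. Otherwise, since $|R|=2h-1>h$, the face $R$ meets exactly two copies and lies in a unique square.

Suppose in this case that a corridor facet $F_a\cup E$ contains $R$. Then $R\cap E$ lies in an end facet $E'$. The facet $F_a\cup E'$ contains $R$, lies in that unique square, and has the same height as $F_a\cup E$. So all heights of facets containing $R$ are attained by facets of one square containing $R$. This proves the claim.

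The facet $F_a^-\cup F_b^-$ has height $0$ when $c(ab)=1$. The facet $F_a^+\cup F_b^+$ has height $\lambda\ell$ when $c(ab)=\lambda-1$. Hence $\operatorname{diam}\Delta\ge\lambda\ell$.

**Missing faces.** Let $T$ be a missing face with $|T|\ge3$. Its vertices are pairwise joined by edges.

Suppose that $T$ contains a new vertex $z$, belonging to the corridor $\Gamma_a*C$. Then $T$ lies in the set formed by the vertices of $\Gamma_a$, the new vertices of $C$, and one end facet of $C$. On this set, $\Delta$ and $\Gamma_a*C$ induce the same subcomplex. A missing face of a join is a missing face of one factor, and $z\in T$, so $T$ is a missing face of $C$. This is impossible because $C$ is flag.

So $T$ has no new vertex. If it meets at most two copies, it is a missing face of a square, hence of one copy $\Gamma_a$, and $|T|=3$. If it meets at least three copies, fact 2 and minimality show that it consists of three vertices in three different copies. Call such a triangle *transversal*.

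**Depth.** Let $y_1,\dots,y_t$, with $t\ge1$, be a sequence as in the definition of $r_\Delta(v)$. For each $i$, let $T_i$ be a missing face of $\operatorname{lk}\{y_1,\dots,y_{i-1}\}$ containing the edge $vy_i$. By Lemma 1(a) and the preceding step, $T_i$ is a missing triangle of $\Delta$. So $v$ lies in some copy $\Gamma_a$, and each $T_i$ is either transversal or contained in the vertex set of $\Gamma_a$.

Suppose that $T_i$ is transversal, so that $y_i\in\Gamma_b$ with $b\ne a$. For $j>i$, every vertex of $T_j$ forms a face with $v$ and $y_i$. By fact 2, $T_j$ is not transversal.

Thus at most one $T_i$ is transversal. Delete the corresponding $y_i$. Each remaining $T_j$ is a non-face of $\Gamma_a$ whose proper subsets lie in the link, in $\Gamma_a$, of the earlier remaining vertices of the sequence. It is therefore a missing face of that link. This gives $t-1\le r_{\Gamma_a}(v)$. ∎

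*Proof of Theorem B.* Let $\Delta_0$ be the path graph with $N+2$ vertices. It is flag and normal, with $h_0=2$ and dual diameter $N$. Apply Proposition 4 repeatedly, with a fixed $M$, to obtain complexes $\Delta_t$ with $n_t$ vertices and facets of size $h_t=2^{t+1}$. The vertex count gives
$$n_{t+1}+2Mh_{t+1}=M(n_t+2Mh_t).$$
Consequently
$$n_t\le M^t(N+2+4M),\qquad \operatorname{diam}\Delta_t\ge\lambda^tN,\qquad r(\Delta_t)\le t.$$

For (a), take $t=r$. Since $\lambda/M\to2$ as $M\to\infty$, it suffices to choose $M$ large and then $N$ large.

For (b), take $M=8$, so that $\lambda=12$, and take $N=34$. Then $n_t\le68\cdot8^t$, and
$$\operatorname{diam}\Delta_t\ge34\cdot12^t\ge34\,(n_t/68)^\alpha\ge n_t^\alpha/5.$$
Since $n_t\to\infty$, this proves (b). ∎

## 4. A splitting lemma for layerings

Fix a layering $\varphi$ of a pure complex $\Delta$, not necessarily normal. Each link inherits a layering. In this section "singular" always refers to $\Delta$, and $s=s(\Delta)$.

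A *window* is a pair $(\sigma,J)$, where $\sigma$ is a face and $J$ is a nonempty subinterval of $I(\sigma)$. A vertex $v$ of $\operatorname{lk}\sigma$ is *active at* $t$ if $t\in I(\sigma\cup v)$. The *vertex set* $V$ of the window consists of the vertices active at some $t\in J$.

A *task* is a window together with a target of one of the following two kinds. The target determines sets $U,X\subseteq V$ and a number $\epsilon$.

- A *vertex target* is a vertex $y$ of $\operatorname{lk}\sigma$ with $\min I(\sigma\cup y)>\max J$. Put
$$U=\{v\in V:\sigma\cup\{v,y\}\in\Delta\},\qquad X=(V\setminus U)\cup\{v\in U:vy\text{ is singular}\},\qquad\epsilon=0.$$
- A *facet target* is a facet $G\supseteq\sigma$ with $\varphi(G)=\max J$. Put
$$U=G\setminus\sigma,\qquad X=V\setminus U,\qquad\epsilon=1.$$

Every window admits a facet target. Informally, $X$ contains the vertices that can obstruct progress towards the target.

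Fix an integer $B\ge1$ and put $D=B+s$. Define the weights of a vertex $v\in V$ and of the task by
$$w(v)=B+\#\{x\in V:vx\text{ is a singular edge}\},\qquad W=\epsilon+\sum_{v\in X}w(v).$$
Thus $B\le w(v)\le D$.

Every task has $W\ge1$. This is clear for a facet target. For a vertex target $y$, take a facet $F\supseteq\sigma$ with $\varphi(F)\in J$. Then $y\notin F$, so $F\cup y$ contains a missing face $T\ni y$. Since $\sigma\cup y$ is a face, $T$ contains some $v\in F\setminus\sigma$. If $v\in U$, the edge $vy$ is singular. In either case $v\in X$.

**Lemma 5.** *For every task with $|J|\ge2$, one of the following holds.*

*(i) There is a task with the same interval $J$, a smaller vertex set, and weight at most $W$.*

*(ii) There are two tasks whose intervals $J_1,J_2$ partition $J$ and whose vertex sets $V_1,V_2$ are smaller than $V$. For some integer $0\le q\le s$, their weights satisfy*
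$$W_1,W_2\le W-q,\qquad W_1+W_2\le W+Dq.$$
*Moreover $|V_1|\le W/B$.*

*Proof.* Since $|J|\ge2$, the face $\sigma$ is not a facet. If $U=\emptyset$, the target is therefore a vertex, and $X=V$. Replace it by a facet target. This raises $\epsilon$ by one and removes at least one vertex from $X$, so it does not increase $W$. We may thus assume $U\ne\emptyset$.

Every $u\in U$ is active at $\max J$. This is clear for a facet target. For a vertex target $y$, the interval $I(\sigma\cup u)$ meets $J$ and contains $I(\sigma\cup\{u,y\})$, which lies above $\max J$.

Choose $u\in U$ minimizing $b=\min I(\sigma\cup u)$, and put
$$J_1=\{t\in J:t<b\},\qquad J_2=J\setminus J_1.$$
Subscripts $1$ and $2$ will denote the data of the two tasks.

*The second task* is the window $(\sigma\cup u,J_2)$ with the same target. We have $V_2\subseteq V\setminus u$, and we claim that $X_2\subseteq X$.

This is clear for a facet target. For a vertex target $y$, let $v\in V_2\setminus X$. Then $vy$ is regular, and the sets
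$$\sigma\cup\{u,v\},\qquad\sigma\cup\{u,y\},\qquad\sigma\cup\{v,y\}$$
are faces. A missing face inside $\sigma\cup\{u,v,y\}$ would have to contain $u$, $v$ and $y$, making $vy$ singular. So $\sigma\cup\{u,v,y\}$ is a face, and $v\notin X_2$. This proves the claim.

Since $w_2\le w$ on $V_2$, we get $W_2\le W$. If $J_1=\emptyset$, then (i) holds.

Otherwise, *the first task* is the window $(\sigma,J_1)$ with vertex target $u$. By the choice of $u$,
$$X_1\subseteq V_1\subseteq V\setminus U\subseteq X.$$
In particular $u\notin V_1$ and $|V_1|\le W/B$. Also $w_1\le w$ on $V_1$.

Let $Q=X_1\cap X_2$ and $q=|Q|$. If $v\in Q$, then $\sigma\cup\{u,v\}$ is a face, because $v\in V_2$. As $v\in X_1$, the edge $uv$ must be singular. Hence $q\le s$.

The vertex $u$ lies in $V$ but in neither $V_1$ nor $V_2$. Therefore $w_1(v),w_2(v)\le w(v)-1$ for all $v\in Q$, which gives $W_1,W_2\le W-q$. Finally,
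$$W_1+W_2\le\epsilon+\sum_{v\in X_1\cup X_2}w(v)+\sum_{v\in Q}w(v)\le W+Dq.\qquad∎$$

## 5. Proof of Theorem C

*Proof of (a).* Here $s=0$. Take $B=1$. We claim that every task satisfies $|J|\le W$. This holds if $|J|=1$, since $W\ge1$. Otherwise it follows from Lemma 5 by induction on $|V|$, since $q=0$.

Apply this with $\sigma=\emptyset$, the given run $J$, and a facet target. This task has weight $m-d+1$. ∎

Put $\beta(p,L)=\sum_{i=0}^L\binom pi$, with $\beta(p,-1)=0$. Part (b) follows from the next proposition, applied to the window $(\emptyset,I(\emptyset))$ of a distance layering. The proof combines Larman's greedy covering [La] with the halving argument of [KK].

**Proposition 6.** *Let $(\sigma,J)$ be a window with $m$ vertices, and suppose that $\operatorname{fd}(\operatorname{lk}\sigma)\le p$. Put $e=d-|\sigma|$, $\mu=m-e+1$ and $L=\lfloor\log\mu\rfloor$. Then $|J|\le\mu\,\beta(p,L)$.*

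*Proof.* If $e=0$, then $|J|=\mu=1$. Assume $e\ge1$ and use induction on $p$. For $p=0$, apply Theorem C(a) to $\operatorname{lk}\sigma$.

Let $p\ge1$. Let $t\in J$ be least such that more than $m/2$ vertices are active somewhere in $[\min J,t]$.

Partition $[t,\max J]$ into *blocks* greedily, moving upwards. At the first uncovered layer, choose an active vertex that remains active longest. The next block consists of the uncovered layers of $[t,\max J]$ where this vertex is active. Partition $[\min J,t-1]$ in the same way, moving downwards from $t-1$.

Denote the blocks by $J_i$, with $t\in J_0$. Let $x_i$ be the vertex chosen for $J_i$, and let $m_i$ be the number of vertices active somewhere in $J_i$. The blocks have two properties.

- Each vertex is active in at most two blocks. Otherwise it would be active throughout some block and on both sides of it, contradicting the greedy choice for that block.
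- For $i\ne0$ we have $m_i\le m/2$. For blocks below $t$, this follows from the definition of $t$. A vertex active in a block above $J_0$ is not active at $t$, by the choice of $x_0$. So it is not active anywhere in $[\min J,t]$, and there are fewer than $m/2$ such vertices.

Put $\mu_i=m_i-e+1\geq1$. Then $\mu_0\le\mu$, and $\mu_i\le\mu/2$ for $i\ne0$. Also $\sum_i\mu_i\le2\mu$. This is trivial if there is one block, and otherwise it follows from $\sum_i m_i\le2m$.

The window $(\sigma\cup x_i,J_i)$ has at most $m_i-1$ vertices. The link of $\sigma\cup x_i$ has facets of size $e-1$ and flag deficiency at most $p-1$. By induction and Pascal's rule,
$$\begin{aligned}|J|&\le\mu_0\,\beta(p-1,L)+(2\mu-\mu_0)\,\beta(p-1,L-1)\\&\le\mu\bigl(\beta(p-1,L)+\beta(p-1,L-1)\bigr)=\mu\,\beta(p,L).\qquad∎\end{aligned}$$

## 6. Proof of Theorem D

Layer $\Delta$ by the distance from one of two facets that realize the diameter. Put $H=s^{1+\log s}$.

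Every window with at most $s$ vertices has $|J|\le H$. This is the Kalai–Kleitman bound, and it also follows from Proposition 6. Indeed, it is trivial for $e=0$. For $e\ge1$, take $p=e-1$ and use $\beta(e-1,L)\le e^L$ and $e,\mu\le s$.

Use the weights of Section 4 with
$$B=(s+1)^2,\qquad D=B+s.$$
Write $x_+=\max\{x,0\}$, and put
$$W_*=s(D+1),\qquad g(W)=H\bigl(W+D\,(W-W_*)_+\bigr).$$

We claim that every task satisfies $|J|\le g(W)$, and we use induction on $|V|$. The claim is clear if $|J|=1$. In case (i) of Lemma 5 it follows because $g$ is increasing. So assume case (ii).

**Case 1: $W\le W_*+s$.** Since $W_*+s=(s+1)B-1$, we have $|V_1|\le s$, and so $|J_1|\le H$.

Also $W_2\le W-1$. For $q\ge1$ this follows from $W_2\le W-q$. For $q=0$ it follows from $W_1+W_2\le W$ and $W_1\ge1$. Therefore
$$|J|\le H+g(W-1)\le g(W).$$

**Case 2: $W>W_*+s$.** We first check that
$$(W_1-W_*)_++(W_2-W_*)_+\le W-W_*-q.$$
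If neither term is positive, this follows from $q\le s$. If exactly one is positive, it follows from $W_i\le W-q$. If both are positive, the left side is at most $W+Dq-2W_*$, and we use $(D+1)q\le W_*$. Hence
$$|J|\le g(W_1)+g(W_2)\le H\bigl(W+Dq+D(W-W_*-q)\bigr)=g(W).$$
This proves the claim.

Apply the claim to the window $(\emptyset,I(\emptyset))$ with a facet target. Since $s\ge1$, we have $n>d$, and so $W\le1+D(n-d)\le(D+1)(n-d)$. As $D+1=(s+1)(s+2)$,
$$\operatorname{diam}\Delta+1\le H(D+1)W\le H(D+1)^2(n-d)\le(s+2)^4s^{1+\log s}(n-d).\qquad∎$$

## 7. What remains open

The complexes of Theorem B are normal, but they are not boundaries of polytopes, and the question of [LMS] restricted to polytopes is not settled here. It also remains open whether normal complexes with missing faces of bounded size have polynomial diameter. By Theorem B, the exponent would have to be at least $\log_8 12$ as soon as missing triangles are allowed.
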